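\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Gh}{\widehat{\mathbb{G}}}
\newcommand{\Op}{\mathbf{Op}}
\newcommand{\Df}{\mathbf{D}}
\newcommand{\Sy}{\mathscr{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[(1,1) Operators on Compact Lie Groups]{Exact Sobolev Criteria for (1,1) Operators and Para-differential Calculus on Compact Lie Groups}
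\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines, for each real $s$, which pseudo-differential operators of type $(1,1)$ and order $m$ on a compact connected Lie group are bounded from $H^{s+m}$ to $H^s$. The criterion is a testing condition built from the action of the adjoint on finitely many matrix coefficients. Boundedness for all $s$ is characterized by decay of the global symbol, and the global and local classes of type $(1,1)$ are shown to coincide. The spectral condition of para-differential calculus implies boundedness for all $s$ exactly when its parameter is at most $1$. The composition and adjoint formulas hold in this whole range.
\end{abstract}
\maketitle

\section{Introduction}
In this paper, we will characterize the Sobolev continuity of operators of type $(1,1)$ on a compact Lie group $\G$. Our starting point is the para-differential toolbox of Shao \cite{Sha23a}, which was applied to oscillating water droplets in \cite{Sha23b}. That toolbox rests on a sufficient condition for continuity. We replace it by conditions that are necessary and sufficient, and then remove the restrictions that it imposed on the symbolic calculus.

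\subsection{(1,1) Operators on Euclidean Space}
By a theorem of Stein, an operator with symbol in $S^m_{1,1}(\mathbb{R}^n)$ maps $H^{s+m}$ to $H^s$ for $s>0$. Ching \cite{Chi72} showed that this can fail at $s=0$. Bony's para-differential operators \cite{Bon81} avoid the failure through a condition on the $x$-frequencies of the symbol.

Bourdaud \cite{Bou88} and H\"ormander \cite{Hor88} identified the operators that are bounded for all $s$. They are those whose adjoint is again of type $(1,1)$, or equivalently those whose symbol has a partial Fourier transform that is small to infinite order near the twisted diagonal. In \cite{Hor89}, H\"ormander determined the infimum of the admissible $s$ for a given symbol. His result does not decide what happens at that infimum. See \cite[Chapter 9]{Hor97} and \cite{Joh13} for accounts, and Guillarmou--de Poyferr\'e \cite{GdP21} for the theory on compact manifolds in local charts.

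Boundedness on one given space is a problem of $T(1)$ type. David and Journ\'e \cite{DJ84} solved it for $L^2$. Results for small non-zero smoothness are due to Lemari\'e \cite{Lem85} and M.~Meyer \cite{Mey89}, the latter giving an exact condition on $T(1)$. For higher smoothness, all polynomials up to a certain degree enter. Conditions of this kind have been studied by Prats--Tolsa \cite{PT15}, Di Plinio--Green--Wick \cite{DGW23} and Di Plinio \cite{DiP26}. To our knowledge, no necessary and sufficient condition covering every $s$ was available for $(1,1)$ operators, even on the torus.

\subsection{Global Symbols and Para-differential Calculus}
On a compact Lie group, an operator has a global matrix-valued symbol $a(x,\xi)$, where $\xi$ runs over the irreducible representations. This point of view was developed by Ruzhansky, Turunen and Wirth \cite{RT10,RTW14} and by Fischer \cite{Fis15}. Fischer proved that the global and local classes of type $(\rho,\delta)$ agree when $\rho>\delta$ and $\rho\geq1-\delta$, which excludes type $(1,1)$.

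Shao \cite{Sha23a} treated type $(1,1)$ on simply connected semisimple groups. His Theorem 3.8 gives continuity for all $s$ if the $x$-frequencies of $a(x,\xi)$ lie below $\delta\jb{\xi}$ with $\delta<1/2$. The bound uses $n+2$ differences of the symbol, where $n=\dim\G$. His Theorems 4.1, 4.2 and 4.5 give composition and adjoint formulas, for sufficiently small $\delta$ and for difference operators built from the fundamental representations. Two questions are left open there. One is whether the global $(1,1)$ class agrees with a local one (end of Subsection 3.2). The other is whether H\"ormander's characterization extends to $\G$ (Remark 3.4).

\subsection{Organization of the Paper}
We work on an arbitrary compact connected Lie group. Section \ref{S2} describes $(1,1)$ operators by their kernels, and Theorem \ref{Local} answers the first question affirmatively.

Section \ref{S3} contains the continuity results. The main one is Theorem \ref{One}: for each $s\in\mathbb{R}$, an operator $A$ of type $(1,1)$ maps $H^{s+m}$ to $H^s$ if and only if it passes a test on localizations of $A^*P$, where $P$ ranges over a finite dimensional space of matrix coefficients. Theorem \ref{All} answers the second question. It also shows that continuity for all $s$ follows merely from the smoothness of $A^*P$ for each matrix coefficient $P$. Theorem \ref{Spec} is the optimal form of Shao's Theorem 3.8. The spectral condition suffices if and only if $\delta\leq1$, and for $\delta<1$ the exact number of differences needed is $\lfloor n/2\rfloor+1$. In Section \ref{S4}, Theorem \ref{Calc} gives the composition and adjoint formulas for all $\delta\leq1$ and all admissible difference operators.

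There are two main difficulties. For $s\leq-1$, the contributions of different polynomials $P$ can cancel each other, so that the natural Carleson measure is matrix-valued. We handle this with the embedding theorem of Culiuc and Treil \cite{CT19}. The form of our test follows Kerman--Sawyer \cite{KS86}, and the martingale argument is in the spirit of Nazarov--Treil--Volberg \cite{NTV08}. The other difficulty is the endpoint $\delta=1$, where the support of the symbol touches the twisted diagonal. On $\mathbb{R}^n$ one would combine H\"ormander's criterion with Taylor's formula in $\xi$. On the dual of $\G$ we use a descent through tensor products instead.

Our criterion for a single $s$ concerns the $L^2$-based Sobolev spaces only. We do not obtain an $L^p$ version of it.

\section{Preliminary: Symbols and Kernels on Compact Lie Groups}\label{S2}

\subsection{Spectral Properties}
Let $\G$ be a compact connected Lie group of dimension $n\geq1$, with normalized Haar measure and a bi-invariant metric. Write $d$ for the distance and $|y|=d(y,e)$. Let $X_1,\dots,X_n$ be an orthonormal basis of left-invariant vector fields, and put $X^\gamma=X_1^{\gamma_1}\cdots X_n^{\gamma_n}$, $\Delta=\sum X_i^2$ and $|\nabla|=\sqrt{-\Delta}$. The array of derivatives of order $i$ along these fields is denoted by $\nabla^i$. It involves all variables unless a subscript is present.

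For $\xi\in\Gh$ of dimension $d_\xi$, let $\mathcal{M}_\xi$ be the span of its matrix entries. The operator $|\nabla|$ acts on $\mathcal{M}_\xi$ by a scalar $|\xi|$, called the \emph{frequency}. We set $\jb{\xi}=(1+|\xi|^2)^{1/2}$. Weyl's law states that $\sum_{|\xi|\leq t}d_\xi^2\sim Ct^n$.

Fix a faithful real orthogonal representation $\tau$, and let $|\tau|$ be the largest frequency of its irreducible components. Let $Q$ be the tuple of entries of $\tau-\mathrm{Id}$. Since $\tau$ embeds $\G$ in a Euclidean space of matrices, $|Q(y)|\simeq|y|$. Let $\cP_N$ be the space of polynomials of degree at most $N$ in $Q$, with $\cP_N=\{0\}$ for $N<0$. It is finite dimensional and translation invariant, and its elements are finite sums of matrix coefficients.

Some $n$ entries of $Q$ are local coordinates at $e$. Translating them to $w\in\G$, we obtain a Taylor polynomial $\mathsf{P}_wf\in\cP_N$ such that $f-\mathsf{P}_wf$ vanishes to order $N+1$ at $w$, and
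\begin{equation}\label{TaylorP}
\|\mathsf{P}_wf\|_{C^i}\lesssim_{i,N}\sum_{l\leq N}|\nabla^lf(w)|\qquad\text{for every }i.
\end{equation}

Part (1) of the next lemma is the spectral localization of \cite[Corollary 2.3.1]{Sha23a}, with the constant there improved to $1$.

\begin{lemma}\label{Tri}
(1) If $\zeta$ occurs in $\xi\otimes\eta$, then $\big||\xi|-|\eta|\big|\leq|\zeta|\leq|\xi|+|\eta|$. In particular, only such frequencies occur in $\mathcal{M}_\xi\cdot\mathcal{M}_\eta$.

(2) There is $c>0$ such that every $\xi$ of sufficiently large frequency occurs in $\tau\otimes\xi'$ for some $\xi'$ with $|\xi|-|\tau|\leq|\xi'|\leq|\xi|-c$.
\end{lemma}
\begin{proof}
(1) Let $v$ be a unit vector in a $\zeta$-component. The $n$-tuples $\big((d\xi(X_i)\otimes1)v\big)_i$ and $\big((1\otimes d\eta(X_i))v\big)_i$ have norms $|\xi|$ and $|\eta|$, and their sum has norm $|\zeta|$. Apply the triangle inequality.

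(2) The operator $B=\sum_id\tau(X_i)\otimes d\xi(X_i)$ is Hermitian, and $\|B\|\lesssim|\xi|$. Its trace vanishes because $d\tau(X_i)$ is real antisymmetric. The matrix $-\Tr(d\tau(X_i)d\tau(X_k))$ is positive definite. The matrix $-\Tr(d\xi(X_i)d\xi(X_k))$ is positive semidefinite, with trace $d_\xi|\xi|^2$. Hence $\Tr B^2\gtrsim d_\xi|\xi|^2$. If $\beta$ is the top eigenvalue of $B$, then
$$
0\leq\Tr\big((\beta-B)(B+\|B\|)\big)=d_\tau d_\xi\beta\|B\|-\Tr B^2,
$$
so $\beta\gtrsim|\xi|$. On $\tau\otimes\xi$, the operator $-\Delta$ acts as $|\xi|^2-2B+O(1)$. Thus some component $\xi'$ of $\tau\otimes\xi$ has $|\xi'|\leq|\xi|-c$ when $|\xi|$ is large. Since $\tau$ is self-dual, $\xi$ occurs in $\tau\otimes\xi'$. The lower bound follows from (1).
\end{proof}

\subsection{Littlewood--Paley Decomposition and Kernel Bounds}
We recall a standard estimate.

\begin{lemma}\label{Mult}
Let $h$ be an even Schwartz function and $t\geq1$. The convolution kernel $\check h_t$ of $h(|\nabla|/t)$ satisfies
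$$
|\nabla^i\check h_t(y)|\leq Ct^{n+i}(1+t|y|)^{-M}\qquad\text{for all }i,M,
$$
where $C$ is a Schwartz seminorm of $h$. If $\widehat h$ is supported in $[-c,c]$, then $\check h_t$ is supported in $|y|\leq c/t$.
\end{lemma}
\begin{proof}
The last claim is finite propagation speed for the wave equation. The case $M=0$ follows from Weyl's law and $|\nabla^i\check h_t|\lesssim\sum_\xi d_\xi^2\jb{\xi}^i|h(|\xi|/t)|$. Suppose $t|y|\geq1$. By the last claim, we may smoothly cut off $\widehat h$ to the complement of $[-t|y|/4,t|y|/4]$ without changing the kernel near $y$. All Schwartz seminorms then become $O((t|y|)^{-M})$.
\end{proof}

Fix an even smooth function $\phi$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Choose it so that $\vartheta_0=\phi^{1/2}$ and $\vartheta_j(\lambda)=(\phi(2^{-j}\lambda)-\phi(2^{1-j}\lambda))^{1/2}$, $j\geq1$, are real and smooth. Set
$$
\Pi_j=\vartheta_j(|\nabla|),\qquad S_j=\phi(2^{-j}|\nabla|),\qquad\widetilde\Pi_j=\sum_{|k-j|\leq3}\Pi_k^2 .
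$$
Then $\sum_j\Pi_j^2=1$, and $\widetilde\Pi_j$ is the identity on frequencies in $[2^{j-3},2^{j+3}]$.

The \emph{right kernel} $K$ of an operator $A$ is defined by $Af(x)=\int K(x,y)f(xy^{-1})dy$. The Schwartz kernel of $A$ is then $K(x,z^{-1}x)$.

\begin{definition}
We write $L=\cO_j(B)$ if the Schwartz kernel of $L$ satisfies
\begin{equation}\label{Oj}
|\nabla^iL(x,z)|\leq C_{i,M}B\,2^{j(n+i)}\big(1+2^jd(x,z)\big)^{-M}\qquad\text{for all }i,M,
\end{equation}
with constants independent of $j$ and of any other running index. A sequence $(L_j)_{j\geq0}$ is \emph{cancellative of order $m$} if, for every $M\geq0$, one can write $L_j=2^{-2jM}\sum_{|\gamma|\leq2M}L_{j,\gamma}X^\gamma$ with $L_{j,\gamma}=\cO_j(2^{jm})$.
\end{definition}

The following rules will be used throughout.
\begin{itemize}
\item[(K1)] An operator $\cO_j(B)$ has norm $\lesssim B$ on every $L^p$, and its adjoint is $\cO_j(B)$. Moreover $\cO_j(B)\cO_j(B')=\cO_j(BB')$, and composing with a vector field costs a factor $2^j$.
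\item[(K2)] For given $i,M$, the bound \eqref{Oj} at scale $j$ implies the bound at scale $k$ with a loss $2^{C|j-k|}$, where $C=C(i,M)$.
\item[(K3)] If $L=\cO_j(B)$ and $k\geq j$, then $L\Pi_k$ and $\Pi_kL$ are $\cO_j(2^{-M(k-j)}B)$ and $\cO_k(2^{-M(k-j)}B)$ for every $M$. If $L_j=\cO_j(2^{jm})$, then $(L_j\Pi_j)$ and $(L_j\widetilde\Pi_j)$ are cancellative of order $m$.
\item[(K4)] If $L=L\widetilde\Pi_j$ and its right kernel satisfies $|\nabla_x^iK(x,y)|\lesssim B2^{j(n+i)}(1+2^j|y|)^{-M}$ for all $i,M$, then $L=\cO_j(B)$.
\end{itemize}
The first two are immediate. For (K3), note that when $k\geq1$, Lemma \ref{Mult} writes $\Pi_k$ as the product, in either order, of any power of $2^{-2k}\Delta$ and an operator $\cO_k(1)$. Let that power act on $L$, and use (K2). For (K4), note that $K(x,\cdot)$ equals its convolution with the kernel of $\widetilde\Pi_j$, on which derivatives in $y$ can be placed.

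\subsection{Global and Local Symbols}
The symbol of $A$ is
$$
a(x,\xi)=\xi(x)^*(A\xi)(x)=\int K(x,y)\xi(y)^*dy,
$$
and we write $A=\Op(a)$. For $q\in C^\infty(\G)$, the difference operator $\Df_q$ multiplies $K(x,y)$ by $q(y)$. Put $\Df^\beta=\Df_{Q^\beta}$. The class $\Sy^m_{1,1}$ consists of the symbols satisfying, in operator norm,
$$
\|X_x^\alpha\Df^\beta a(x,\xi)\|\leq C_{\alpha\beta}\jb{\xi}^{m+|\alpha|-|\beta|}.
$$
The tuple $Q$ is strongly admissible, so by \cite[Theorem 5.9]{Fis15} this is the class used in \cite{Sha23a}.

The identity $\tau(yz)=\tau(y)\tau(z)$ gives the Leibniz rule: $\Df^\beta(ab)$ is a linear combination of products $\Df^{\beta'}a\cdot\Df^{\beta''}b$ with $|\beta'|,|\beta''|\leq|\beta|\leq|\beta'|+|\beta''|$. Extend a symbol $b$ to reducible representations by direct sums. Then
\begin{equation}\label{Blocks}
b(\tau\otimes\xi)-\mathrm{Id}\otimes b(\xi)\quad\text{has as its blocks the matrices }\Df^\beta b(\xi),\ |\beta|=1.
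\end{equation}
By Lemma \ref{Tri}, $\Df^\beta b(\xi)$ therefore depends only on the values $b(\xi')$ with $\big||\xi'|-|\xi|\big|\leq|\beta||\tau|$.

The local class $\Psi^m_{1,1}$ consists of the operators with the following two properties. The kernel is smooth off the diagonal. For cut-offs $\chi_1,\chi_2$ supported in a common chart, $\chi_1A\chi_2=p(x,D)$ with $p\in S^m_{1,1}(\mathbb{R}^n)$.

\begin{theorem}\label{Local}
For a continuous operator $A:C^\infty(\G)\to\mathcal{D}'(\G)$, the following are equivalent:
\begin{enumerate}
\item $A\in\Op\Sy^m_{1,1}$;
\item $A\Pi_j=\cO_j(2^{jm})$;
\item $A=\sum_jL_j$ with $(L_j)$ cancellative of order $m$;
\item $A\in\Psi^m_{1,1}$.
\end{enumerate}
Moreover, if $q\in C^\infty(\G)$ vanishes to order $\ell$ at $e$, then $\Df_q$ maps $\Sy^m_{1,1}$ continuously to $\Sy^{m-\ell}_{1,1}$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). By Lemma \ref{Mult}, the symbol $\Df^\beta\vartheta_j(|\xi|)$ has norm $\lesssim2^{-j|\beta|}$. It is supported where $\jb{\xi}\simeq2^j$. The Leibniz rule gives
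\begin{equation}\label{Dyadic}
\|X_x^\alpha\Df^\beta(a\vartheta_j)\|\lesssim2^{j(m+|\alpha|-|\beta|)}\one_{\jb{\xi}\lesssim2^j}.
\end{equation}
By Fourier inversion and Weyl's law, the right kernel $K_j$ of $A\Pi_j$ satisfies $|Q^\beta(y)X_x^\alpha K_j(x,y)|\lesssim2^{j(m+n+|\alpha|-|\beta|)}$. Now use $|Q(y)|\simeq|y|$ and (K4).

(2)$\Rightarrow$(3). Take $L_j=A\Pi_j^2$.

(3)$\Rightarrow$(1). Let $q$ vanish to order $\ell$ at $e$, and put $\lambda=\jb{\xi}$. Then
\begin{equation}\label{gE}
\Df_qa(x,\xi)=\sum_j\int L_j(x,z)g(x,z)E(x,z)dz,\qquad g=q(z^{-1}x),\quad E=\xi(x^{-1}z).
\end{equation}
Here $g$ vanishes to order $\ell$ on the diagonal, $\|\nabla^iE\|\lesssim\lambda^i$, and $(1-\Delta_z)E=\lambda^2E$. Apply $\nabla_x^i$ to the $j$-th term.

If $2^j\leq\lambda$, use $L_jg=\cO_j(2^{j(m-\ell)})$ and integrate by parts with $(1-\Delta_z)^M$. The resulting bound is $\lambda^{m-\ell+i}(2^j/\lambda)^{2M+m-\ell}$.

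If $2^j>\lambda$, use cancellation and $\|\nabla^k(gE)\|\lesssim\lambda^{k-\ell}(1+\lambda d(x,z))^\ell$. The resulting bound is $\lambda^{m-\ell+i}(\lambda/2^j)^{2M-m-i}$.

For large $M$, the sum over $j$ is $O(\lambda^{m-\ell+i})$. Taking $q=Q^\beta$ proves (1). Taking $qQ^\beta$ in place of $q$ proves the last assertion of the theorem.

(3)$\Rightarrow$(4). By \eqref{Oj}, $\sum L_j$ converges smoothly off the diagonal. If $p$ is the Euclidean symbol of $\chi_1A\chi_2$, then $\partial_\omega^\beta p(x,\omega)$ has the form \eqref{gE}, with
$$
g=\chi_1(x)\chi_2(z)\big(\sqrt{-1}(z-x)\big)^\beta,\qquad E=e^{\sqrt{-1}\,\omega\cdot(z-x)}.
$$
The same estimates apply with $\lambda=\jb{\omega}$ and the Euclidean Laplacian.

(4)$\Rightarrow$(3). A smooth kernel can be put into $L_0$. By a partition of unity, we may thus assume that $A=\chi p(x,D)\chi$ in one chart. Take $L_j=\chi p(x,D)\vartheta_j(|D|)^2\chi$. Euclidean integration by parts gives \eqref{Oj}. Cancellation follows by factoring powers of $2^{-2j}|D|^2$ out of $\vartheta_j(|D|)^2$ for $j\geq1$.
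\end{proof}

From now on we write $\Psi^m_{1,1}$ for $\Op\Sy^m_{1,1}$. Such an operator acts on $C^\infty(\G)$, so its adjoint is defined on $\mathcal{D}'(\G)$.

\section{Continuity of (1,1) Pseudo-differential Operators}\label{S3}

\subsection{Continuity on a Single Sobolev Space}
A \emph{cube of generation $k\geq0$} is a non-empty set $I=\tau^{-1}(R)$, where $R$ is a half-open axis-parallel cube of side $2^{-k}$ in the space of real $d_\tau\times d_\tau$ matrices. The generation is regarded as part of the data.

\begin{theorem}[Main Theorem]\label{One}
Let $A\in\Op\Sy^m_{1,1}$, $s\in\mathbb{R}$ and $N=\lfloor-s\rfloor$. For a cube $I$ of generation $k$, an integer $J\geq k$ and $P\in\cP_N$, define the smooth function
$$
u_{I,J,P}=\sum_{j=k}^J2^{-2j(s+m)}\,\Pi_j\big(\one_I\,\Pi_jA^*P\big).
$$
Then $A$ extends to a bounded operator $H^{s+m}\to H^s$ if and only if there is a constant $C$ such that, for all $I,J,P$,
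\begin{equation}\label{Test}
\|Au_{I,J,P}\|_{H^s}^2\leq C\sum_{j=k}^J2^{-2j(s+m)}\|\Pi_jA^*P\|_{L^2(I)}^2 .
\end{equation}
\end{theorem}

\begin{remark}
For $s>0$ the condition is empty, and we recover Stein's theorem. For $-1<s\leq0$, only $P=1$ is tested. In general, continuity at $s$ is determined by the finitely many distributions $A^*Q^\beta$ with $|\beta|\leq-s$. Indeed, if two operators share these distributions, then their difference satisfies \eqref{Test} trivially.
\end{remark}

We first set up the dyadic structure and state an embedding lemma. For each $t\in\{0,1/3\}^{d_\tau^2}$, the Euclidean cubes $2^{-k}\big([0,1)^{d_\tau^2}+\nu+(-1)^kt\big)$, $\nu\in\mathbb{Z}^{d_\tau^2}$, are nested. They define a \emph{grid} of cubes in $\G$. Within a grid, $I'\subset I$ means that $I'$ is $I$ or one of its descendants.

Since $\tau$ is bi-Lipschitz, a cube of generation $k$ has diameter $\lesssim2^{-k}$ and measure $\lesssim2^{-kn}$. It has $O(2^{ln})$ descendants of generation $k+l$. In each coordinate, the endpoints for the two shifts are at least $2^{-k}/3$ apart. Hence there is $c>0$ such that every ball $B(x,2c2^{-k})$ lies in a cube $I(k,x)$ of generation $k$ from one of the grids. We choose this cube measurably in $x$.

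Fix $J$ and let $\cH=L^2(\{0,\dots,J\}\times\G)$. For a cube $I$ of generation $k\leq J$, put
$$
\widehat I=\{k,\dots,J\}\times I,\qquad I^\circ=\{k\}\times I.
$$
For $k>J$ put $\widehat I=\emptyset$. Given a finite dimensional subspace $V\subset\cH$, let $E_I$ be the orthogonal projection onto $V_I=\one_{\widehat I}V$.

The next lemma is a form of the matrix Carleson embedding theorem of Culiuc and Treil \cite{CT19}. We reproduce their argument in our notation.

\begin{lemma}\label{Carl}
Let $I$ range over the cubes of one grid of generation at most $J$, and let $\dim V\leq D$. Let $\mathfrak{m}_I$ be non-negative quadratic forms on $\cH$ with $\mathfrak{m}_I(v)=\mathfrak{m}_I(\one_{\widehat I}v)$. Suppose that
$$
\mathfrak{M}_I(v):=\sum_{I'\subset I}\mathfrak{m}_{I'}(v)\leq\|v\|^2\qquad\text{for all }I\text{ and }v\in V_I.
$$
Then $\sum_I\mathfrak{m}_I(E_Ig)\leq C_D\|g\|^2$ for all $g\in\cH$.
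\end{lemma}
\begin{proof}
For $0\leq t\leq1$, set
$$
\Phi_I(t)=\max_{v\in V_I}\big(2\,\mathrm{Re}\langle g,v\rangle-\|v\|^2-t\,\mathfrak{M}_I(v)\big)\geq0.
$$
If $M_I$ is the operator on $V_I$ representing $\mathfrak{M}_I$, then $0\leq M_I\leq1$, and the maximizer is $v_I(t)=(1+tM_I)^{-1}E_Ig$. Split $v_I(t)$ into its restrictions to $I^\circ$ and to the sets $\widehat{I'}$, where $I'$ runs over the children of $I$. This gives
$$
\Phi_I(t)\leq\|\one_{I^\circ}g\|^2+\sum_{I'\text{ child of }I}\Phi_{I'}(t)-t\,\mathfrak{m}_I(v_I(t)).
$$
Summing over $I$, we obtain $t\sum_I\mathfrak{m}_I(v_I(t))\leq\|g\|^2$.

Now $\det(1+tM_I)\,v_I(t)$ is a polynomial in $t$ of degree less than $D$, with value $E_Ig$ at $t=0$. The determinant lies in $[1,2^D]$. Scalar polynomials of degree less than $D$ satisfy $|p(0)|^2\lesssim_D\int_0^1t|p(t)|^2dt$. Diagonalizing $\mathfrak{m}_I$ on $V_I$, we conclude that $\mathfrak{m}_I(E_Ig)\lesssim_D\int_0^1t\,\mathfrak{m}_I(v_I(t))dt$. Sum over $I$.
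\end{proof}

\begin{proof}[Proof of Theorem \ref{One}]
Put $\sigma=-s$. All constants below are independent of $J$. By Theorem \ref{Local}, $B_j:=2^{-jm}\Pi_jA^*=\cO_j(1)$. Define $W:C^\infty(\G)\to\cH$ by
$$
Wf=\big(2^{j\sigma}B_jf\big)_{0\leq j\leq J},\qquad\text{so that}\qquad W^*g=A\sum_{j\leq J}2^{-j(s+m)}\Pi_jg_j .
$$
The last sum has $H^{s+m}$ norm $\lesssim\|g\|$. For large $J$, any finite sum $f$ of matrix coefficients is such a sum, with $g_j=2^{j(s+m)}\Pi_jf$ and $\|g\|\simeq\|f\|_{H^{s+m}}$. Hence $A$ is bounded if and only if, uniformly in $J$,
\begin{equation}\label{Goal}
\|W^*g\|_{H^{-\sigma}}\lesssim\|g\|\qquad\text{for all }g\in\cH.
\end{equation}
Take $V=W\cP_N$. Condition \eqref{Test} says exactly that \eqref{Goal} holds for $g\in V_I$, for all cubes $I$. This proves necessity. We now assume \eqref{Test} and prove \eqref{Goal}.

\smallskip
\emph{Step 1: localization.} Choose a real even Schwartz function $h$, without zeros on $[-2,2]$, such that $\widehat h$ is supported in $[-c,c]$. Choose an integer $M_0$ with $2M_0>|\sigma|$. Put $\Theta_0=h(|\nabla|)$ and $\Theta_k=(2^{-2k}\Delta)^{M_0}h(2^{-k}|\nabla|)$ for $k\geq1$. Define
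$$
\psi_{k,x}=2^{-k(n/2+\sigma)}\Theta_k(\cdot,x),\qquad d\mu(k,x)=2^{kn}dx\quad\text{on }\mathbb{N}_0\times\G.
$$
By Lemma \ref{Mult}, $\psi_{k,x}$ is supported within distance $c2^{-k}$ of $x$, and $|\nabla^i\psi_{k,x}|\lesssim2^{k(n/2-\sigma+i)}$. By the spectral theorem,
$$
\|W^*g\|_{H^{-\sigma}}^2\simeq\sum_k2^{-2k\sigma}\|\Theta_kW^*g\|_{L^2}^2=\int|\langle g,W\psi_{k,x}\rangle|^2d\mu.
$$
Let $w_{k,x}$ be the restriction of $W\psi_{k,x}$ to $\widehat{I(k,x)}$, and put $\mathcal{N}(g)^2=\int|\langle g,w_{k,x}\rangle|^2d\mu$. We claim that
\begin{equation}\label{Loc}
\|W^*g\|_{H^{-\sigma}}\lesssim\mathcal{N}(g)+\|g\|,\qquad\mathcal{N}(g)\lesssim\|W^*g\|_{H^{-\sigma}}+\|g\|.
\end{equation}
It suffices to bound, on $\ell^2(L^2(\G))$, the operator with kernel
$$
2^{(j-k)\sigma}(B_j\Theta_k)(y,x)\,\one_{(j,y)\notin\widehat{I(k,x)}}.
$$
For $j<k$, let $\Delta^{M_0}$ act on $B_j$. Schur's test bounds the $(j,k)$ block by $2^{-(k-j)(2M_0+\sigma)}$. For $j\geq k$, the point $y$ lies outside $I(k,x)$, so it is at distance at least $c2^{-k}$ from the support of $\Theta_k(\cdot,x)$. By \eqref{Oj} and Schur's test, the block is $O(2^{-M(j-k)})$ for every $M$. This proves \eqref{Loc}.

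If $\sigma<0$, the blocks with $j\geq k$ are $O(2^{(j-k)\sigma})$ even without the indicator, and \eqref{Goal} follows at once. From now on, $\sigma\geq0$ and $\kappa:=N+1-\sigma>0$.

\smallskip
\emph{Step 2: adapted functions.} Pick a point $x_I$ in each cube. Call $F$ \emph{adapted} to a cube $I$ of generation $k\leq J$ if
$$
|\nabla^iF(z)|\lesssim_i2^{k(n/2-\sigma+i)}\big(1+2^kd(z,x_I)\big)^{N+1}\qquad\text{for all }i.
$$
We claim that, for adapted $F\in C^\infty(\G)$ and adapted $P\in\cP_N$,
\begin{equation}\label{Adapt}
\|\one_{I^\circ}WF\|\lesssim1,\qquad\|\one_{\widehat I}WP\|\lesssim1.
\end{equation}
The first bound follows from $B_k=\cO_k(1)$. For the second, take a cut-off $\chi$ equal to $1$ on the $2^{-k}$-neighbourhood of $I$, supported in a ball of radius $\lesssim2^{-k}$, with $|\nabla^i\chi|\lesssim2^{ki}$. Interpolation between $L^2$ and $H^{N+1}$ gives $\|\chi P\|_{H^\sigma}\lesssim1$. For $y\in I$ and $j\geq k$, \eqref{Oj} gives
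$$
|B_j((1-\chi)P)(y)|\lesssim_M2^{k(n/2-\sigma)}2^{-M(j-k)},
$$
so $\|\one_{\widehat I}W((1-\chi)P)\|\lesssim1$. With $g=\one_{\widehat I}WP$, the hypothesis now yields
$$
\|g\|^2=\langle W^*g,\chi P\rangle+\langle g,W((1-\chi)P)\rangle\lesssim\|g\|.
$$
This proves \eqref{Adapt}.

\smallskip
\emph{Step 3: replacing $g$ by its projections.} There are finitely many grids. We may therefore restrict the integral defining $\mathcal{N}(g)$ to those $(k,x)$, $k\leq J$, for which $I(k,x)$ belongs to one fixed grid.

Fix such a pair, and write $\psi=\psi_{k,x}$ and $I=I(k,x)$. For $I'\subset I$ of generation $k+l\leq J$, let $P_{I'}=\mathsf{P}_{x_{I'}}\psi\in\cP_N$. By \eqref{TaylorP},
$$
|\nabla^i(\psi-P_{I'})|\lesssim2^{k(n/2-\sigma+i)}\qquad(i\geq N+1).
$$
Taylor's formula then gives
$$
|\nabla^i(\psi-P_{I'})(z)|\lesssim2^{k(n/2+\kappa)}d(z,x_{I'})^{N+1-i}\qquad(i\leq N).
$$
Thus $2^{l(n/2+\kappa)}(\psi-P_{I'})$ is adapted to $I'$, and also to its children. Let $P_{I'}^+$ be the polynomial attached to the parent of $I'$, with $P_I^+=0$. Since $\psi$ is adapted to $I$, the polynomial $2^{l(n/2+\kappa)}(P_{I'}-P_{I'}^+)$ is adapted to $I'$ for every $l\geq0$. Telescoping gives $w_{k,x}=\sum_{l=0}^{J-k}w^{(l)}$, where
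$$
w^{(l)}=\sum_{\substack{I'\subset I\\ \text{generation }k+l}}\Big(\one_{\widehat{I'}}W(P_{I'}-P_{I'}^+)+\one_{(I')^\circ}W(\psi-P_{I'})\Big).
$$
The sum has $O(2^{ln})$ terms with disjoint supports. By \eqref{Adapt}, $\|w^{(l)}\|\lesssim2^{-l\kappa}$.

For $k\leq J$, let $E^k$ be the orthogonal projection onto
$$
L^2(\{0,\dots,k-1\}\times\G)\oplus\bigoplus_{I'\text{ of generation }k}V_{I'},
$$
and let $E^k=1$ for $k>J$. These projections increase with $k$, and $E^kg=E_Ig$ on $\widehat I$. The function $w^{(l)}$ is supported in $\widehat I$ and lies in the range of $E^{k+l+1}$. Therefore
$$
|\langle g-E_Ig,w_{k,x}\rangle|^2=\Big|\sum_l\big\langle(E^{k+l+1}-E^k)g,w^{(l)}\big\rangle\Big|^2\lesssim\sum_{l\geq0}2^{-l\kappa}\big\|\one_{\widehat I}(E^{k+l+1}-E^k)g\big\|^2.
$$
The set of pairs $(k,x)$ with a given $I(k,x)$ has $\mu$-measure $O(1)$. The differences $E^{k+1}-E^k$ are mutually orthogonal projections. It follows that
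\begin{equation}\label{Mart}
\int|\langle g-E_{I(k,x)}g,w_{k,x}\rangle|^2d\mu\lesssim\sum_{l\geq0}2^{-l\kappa}(l+1)\|g\|^2\lesssim\|g\|^2.
\end{equation}

\smallskip
\emph{Step 4: the embedding.} Set $\mathfrak{m}_I(v)=\int_{\{I(k,x)=I\}}|\langle v,w_{k,x}\rangle|^2d\mu$. For $v\in V_I$, the hypothesis and \eqref{Loc} give $\sum_{I'\subset I}\mathfrak{m}_{I'}(v)\leq\mathcal{N}(v)^2\lesssim\|v\|^2$. Lemma \ref{Carl}, with $D=\dim\cP_N$, gives $\sum_I\mathfrak{m}_I(E_Ig)\lesssim\|g\|^2$. Together with \eqref{Mart}, this shows that $\mathcal{N}(g)\lesssim\|g\|$. By \eqref{Loc}, we obtain \eqref{Goal}.
\end{proof}

\subsection{Continuity on All Sobolev Spaces}
The dual $\Gh$ has no addition. The role of a neighbourhood of the twisted diagonal is played by the low frequencies of the function $x\mapsto\xi(x)a(x,\xi)$.

\begin{theorem}\label{All}
Let $a\in\Sy^m_{1,1}$ and $A=\Op(a)$. The following are equivalent:
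\begin{enumerate}
\item $A$ is bounded from $H^{s+m}$ to $H^s$ for every $s\in\mathbb{R}$;
\item for each fixed $\zeta\in\Gh$, $A^*\mathcal{M}_\zeta\subset C^\infty(\G)$, that is,
$$
\Big\|\int_\G\overline{\zeta(x)}\otimes\xi(x)a(x,\xi)\,dx\Big\|=O(\jb{\xi}^{-\infty});
$$
\item $\sup_x\|S_k(\xi\,a(\cdot,\xi))(x)\|\lesssim_M(2^k/\jb{\xi})^M\jb{\xi}^m$ for all $M$ and $1\leq2^k\leq\jb{\xi}$;
\item $A^*\in\Op\Sy^m_{1,1}$;
\item $\|\Pi_kA\Pi_j\|_{L^p\to L^p}\lesssim_M2^{jm-M|j-k|}$ for all $M$ and $1\leq p\leq\infty$.
\end{enumerate}
In this case, $A$ maps the Besov space $B^{s+m}_{p,q}$ to $B^s_{p,q}$ for all $s\in\mathbb{R}$ and $1\leq p,q\leq\infty$.
\end{theorem}

Condition (3) is the analogue of H\"ormander's condition, and (4) is that of Bourdaud's. Condition (2) requires no uniformity in $\zeta$. On the torus, it asks only for rapid decay of $\widehat a(\zeta-\xi,\xi)$ in $\xi$, for each $\zeta$ separately.

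\begin{proof}
The two forms of (2) agree because $A\xi=\xi a$, and smoothness is equivalent to rapid decay of Fourier coefficients. Duality gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(2) follows by taking $2^k\geq|\zeta|$.

Condition (5) implies (1) and the Besov bounds by summation. It also implies (3): take $p=\infty$, and apply $S_kA=\sum_{l\leq k}\sum_j\Pi_l^2A\Pi_j^2$ to the functions $\langle\xi(\cdot)u,v\rangle$ with unit vectors $u,v$.

Under (4), both $A\Pi_j=\cO_j(2^{jm})$ and $\Pi_kA=\cO_k(2^{km})$. By (K3),
\begin{equation}\label{AD}
\Pi_kA\Pi_j=\cO_j(2^{jm-M|j-k|})\qquad\text{for every }M,
\end{equation}
which implies (5).

It remains to prove (2)$\Rightarrow$(4). By Theorem \ref{Local}, we must show that $A^*\Pi_k=\cO_k(2^{km})$. Write $A^*\Pi_k=\sum_jL_j\Pi_k$, where $L_j=\Pi_j^2A^*=\cO_j(2^{jm})$. The terms with $j\leq k$ are summed by (K3).

For $j>k$, fix $x,z\in\G$ and $i,i',M$, and take an integer $N\geq0$ with $N>m+i$. Put
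$$
f=\nabla_z^{i'}\Pi_k(\cdot,z),\qquad b=2^{k(n+i')}\big(1+2^kd(x,z)\big)^{-M}.
$$
By Lemma \ref{Mult} and \eqref{TaylorP}, the polynomial $\mathsf{P}_xf\in\cP_N$ has norm $\lesssim2^{kN}b$, and
$$
|(f-\mathsf{P}_xf)(w)|\lesssim b\,\big(2^kd(x,w)\big)^{N+1}\big(1+2^kd(x,w)\big)^M.
$$
Since $\cP_N$ is finite dimensional, (2) gives $\|\nabla^iL_jP\|_{L^\infty}\lesssim_{M'}2^{-jM'}\|P\|$ on $\cP_N$ for every $M'$. Using this for $\mathsf{P}_xf$, and \eqref{Oj} for the remainder, we get
$$
|\nabla^iL_jf(x)|\lesssim\big(2^{kN-jM'}+2^{j(m+i)-(j-k)(N+1)}\big)b.
$$
For large $M'$, the sum over $j>k$ is $\lesssim2^{k(m+i)}b$, as required.
\end{proof}

Let $\widetilde\Sy^m_{1,1}$ and $\widetilde\Psi^m_{1,1}$ denote the symbols and operators described by Theorem \ref{All}.

\begin{corollary}\label{Alg}
An operator $A\in\Psi^m_{1,1}$ lies in $\widetilde\Psi^m_{1,1}$ if and only if $A^*$ preserves $C^\infty(\G)$. The class $\widetilde\Psi^m_{1,1}$ is closed under adjoints, and
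$$
\Psi^m_{1,1}\circ\widetilde\Psi^{m'}_{1,1}\subset\Psi^{m+m'}_{1,1},\qquad\widetilde\Psi^m_{1,1}\circ\widetilde\Psi^{m'}_{1,1}\subset\widetilde\Psi^{m+m'}_{1,1}.
$$
\end{corollary}
\begin{proof}
The first two assertions follow from (2) and (4) above. For the first inclusion, write $AB\Pi_j=\sum_k(A\Pi_k)(\Pi_kB\Pi_j)$. By \eqref{AD}, (K1) and (K2), this is $\cO_j(2^{j(m+m')})$. The second inclusion follows because $B^*A^*$ preserves $C^\infty(\G)$.
\end{proof}

\subsection{The Sharp Spectral Condition}
Let $a_\eta(\cdot,\xi)$ be the entrywise projection of $a(\cdot,\xi)$ to $\mathcal{M}_\eta$. As in \cite{Sha23a}, $\Sigma^m_\delta$ is the set of $a\in\Sy^m_{1,1}$ that satisfy the \emph{spectral condition}
\begin{equation}\label{SC}
a_\eta(\cdot,\xi)=0\qquad\text{whenever }|\eta|\geq\delta\jb{\xi}
\end{equation}
for all sufficiently large $|\xi|$. Put $\mathbf{M}^m_\ell(a)=\max_{|\beta|\leq\ell}\sup_{x,\xi}\jb{\xi}^{|\beta|-m}\|\Df^\beta a(x,\xi)\|$.

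\begin{theorem}\label{Spec}
Let $m\in\mathbb{R}$.
\begin{enumerate}
\item If $0<\delta\leq1$, then $\Sigma^m_\delta\subset\widetilde\Sy^m_{1,1}$.
\item If $\delta>1$, there is $a\in\Sigma^m_\delta$ such that $\Op(a)$ is unbounded from $H^{s+m}$ to $H^s$ for every $s\leq0$.
\item Let $0<\delta<1$ and $s\in\mathbb{R}$. The estimate
$$
\|\Op(a)\|_{H^{s+m}\to H^s}\leq C_{s,m,\delta}\,\mathbf{M}^m_\ell(a)
$$
holds for all $a\in\Sy^m_{1,1}$ satisfying \eqref{SC} for every $\xi$ if and only if $\ell\geq\lfloor n/2\rfloor+1$.
\end{enumerate}
\end{theorem}

For the endpoint $\delta=1$, we need a substitute for Taylor's formula on $\Gh$.

\begin{lemma}\label{Descent}
Let $R\geq0$ and $\ell\in\mathbb{N}$, and let $t$ be large in terms of $R$ and $\ell$. If $b(\xi)=0$ for $t/4\leq|\xi|\leq t-R$, then
$$
\sup_{t/2\leq|\xi|\leq t}\|b(\xi)\|\lesssim_{R,\ell}\max_{|\beta|=\ell}\ \sup_{t/2\leq|\xi|\leq t}\|\Df^\beta b(\xi)\|.
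$$
\end{lemma}
\begin{proof}
Let $\xi'$ be associated to $\xi$ by Lemma \ref{Tri}(2). Then $b(\xi)$ is a direct summand of $b(\tau\otimes\xi')$, so \eqref{Blocks} gives
$$
\|b(\xi)\|\leq\|b(\xi')\|+C\max_{|\beta|=1}\|\Df^\beta b(\xi')\|.
$$
Start with $t-R<|\xi|\leq t$ and repeat this step. After at most $R/c+1$ steps the frequency lies in $[t-R-|\tau|,t-R]$, where $b$ vanishes. This proves the case $\ell=1$.

For $|\beta|=l$, the symbol $\Df^\beta b$ vanishes when $t/4+l|\tau|\leq|\xi|\leq t-R-l|\tau|$. The same argument therefore bounds the differences of order $l$ by those of order $l+1$, for each $l<\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Spec}]
(1) We verify condition (2) of Theorem \ref{All}. Fix $\zeta$, and let $t=|\xi|$ be large. By Lemma \ref{Tri}, only the $a_\eta$ with $\big||\eta|-t\big|\leq|\zeta|$ contribute to the integral. For such $\eta$ and fixed $x$, the spectral condition shows that $b=a_\eta(x,\cdot)$ vanishes for $t/4\leq|\xi'|\leq t-|\zeta|-1$.

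The projection to $\mathcal{M}_\eta$ is convolution with a function bounded by $d_\eta^2$. Hence $\|\Df^\beta b(\xi')\|\lesssim d_\eta^2\jb{\xi'}^{m-|\beta|}$. Lemma \ref{Descent} gives $\|a_\eta(x,\xi)\|\lesssim d_\eta^2t^{m-\ell}$. Summing over $\eta$, we find that the integral is $O(t^{m+n-\ell})$ for every $\ell$.

\smallskip
(2) We adapt Ching's example \cite{Chi72}. Composing on the right with $(1-\Delta)^{m/2}$ reduces the claim to $m=0$. Choose $0<\varepsilon<1/3$ with $1+\varepsilon<\delta(1-\varepsilon)$. Let $h_1,h_2$ be real even cut-offs supported in $\big||\lambda|-1\big|<\varepsilon$, with $h_1=1$ near $\pm1$ and $h_2=1$ on the support of $h_1$.

Take a non-zero smooth $\chi$ supported in a small punctured ball about $e$, and set $F_t(x)=\chi(x)e^{\sqrt{-1}\,t|x|}$. The gradient of $|x|$ has length $1$ there, so $\|(1+t^{-2}\Delta)F_t\|_{L^2}=O(1/t)$. Since $|1-h_1(\lambda)|\lesssim|1-\lambda^2|$, the functions $f_j=h_1(2^{-j}|\nabla|)F_{2^j}$ satisfy $\|f_j\|_{L^2}\to\|\chi\|_{L^2}$. They are mutually orthogonal, and $|\nabla^if_j|\lesssim2^{ji}$.

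The operator $A=\sum_{j\geq1}f_j\,h_2(2^{-j}|\nabla|)$ is a cancellative sum of order $0$. Its symbol satisfies \eqref{SC} by the choice of $\varepsilon$. But $A^*1=\sum_j\overline{f_j}\notin L^2$. Boundedness of $A$ on $H^s$ with $s\leq0$ would force $A^*1\in H^{-s}\subset L^2$.

\smallskip
(3) Let $\ell>n/2$, and let $K_j$ be the right kernel of $A\Pi_j$. For $\alpha=0$ and $|\beta|\leq\ell$, the constant in \eqref{Dyadic} is $\lesssim\mathbf{M}^m_\ell(a)$. Plancherel's identity gives
$$
\int(1+2^j|y|)^{2\ell}|K_j(x,y)|^2dy\lesssim\mathbf{M}^m_\ell(a)^2\,2^{j(2m+n)}.
$$
By the Cauchy--Schwarz inequality and $2\ell>n$, we get $\|A\Pi_j\|_{L^2\to L^2}\lesssim\mathbf{M}^m_\ell(a)2^{jm}$. By \eqref{SC} and Lemma \ref{Tri}, the frequencies in $A\mathcal{M}_\xi$ satisfy $(1-\delta)\jb{\xi}\leq\jb{\zeta}\leq(1+\delta)\jb{\xi}$. Almost orthogonality in $A=\sum_jA\Pi_j^2$ now gives the estimate.

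Conversely, let $\ell\leq n/2$, and let $t=2^j$ be large. Take a maximal $1/t$-separated set $\{x_\nu\}$ in $\G$ and put $c_\nu=(1+t|x_\nu|)^{-n/2}$, so that $\sum c_\nu^2\simeq\log t$. Let $\varphi$ be $t^{-n}$ times the convolution kernel of $\phi(8|\nabla|/(\delta t))$. For signs $\epsilon_\nu$, define
$$
a(x,\xi)=t^m\sum_\nu\epsilon_\nu c_\nu\,\varphi(xx_\nu^{-1})\,\xi(x_\nu)^*\vartheta_j(|\xi|).
$$
This symbol satisfies \eqref{SC}, and its input and output frequencies are $\simeq t$. Lemma \ref{Mult} gives $\sum_\nu|\varphi(xx_\nu^{-1})|\lesssim1$ and $\|\Df^\beta(\xi(x_\nu)^*\vartheta_j)\|\lesssim t^{-|\beta|}(1+t|x_\nu|)^{|\beta|}$. Hence $\mathbf{M}^m_\ell(a)\lesssim1$.

On the other hand, $\Op(a)f(x)=t^m\sum_\nu\epsilon_\nu c_\nu(\varphi\,\Pi_jf)(xx_\nu^{-1})$. The average of $\|\Op(a)f\|_{L^2}^2$ over all signs is therefore $t^{2m}\|\varphi\,\Pi_jf\|_{L^2}^2\sum c_\nu^2$. Let $f$ be the convolution kernel of $\Pi_j$. Weyl's law gives $\varphi(e)\simeq1$ and $\Pi_jf(e)=\|f\|_{L^2}^2\simeq t^n$. By Lemma \ref{Mult}, these lower bounds persist on a ball of radius $\simeq1/t$, so $\|\varphi\,\Pi_jf\|_{L^2}\gtrsim\|f\|_{L^2}$. For some choice of signs, the norm of $\Op(a):H^{s+m}\to H^s$ is thus $\gtrsim(\log t)^{1/2}$.
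\end{proof}

\section{Para-differential Operators in the Full Range}\label{S4}

\subsection{Rough Symbols and Their Regularization}
For $\rho\geq0$, the class $\cA^m_\rho$ of symbols with Zygmund regularity $\rho$ is defined by
$$
\sup_x\|\Pi_k^2\Df^\beta a(x,\xi)\|\leq C_\beta2^{-k\rho}\jb{\xi}^{m-|\beta|},
$$
where $\Pi_k$ acts in $x$. Apply Theorem \ref{Local} to $2^{k\rho}\Pi_k^2a(x,\cdot)$ with $x$ frozen. It shows that $\Df_q$ maps $\cA^m_\rho$ to $\cA^{m-\ell}_\rho$ when $q$ vanishes to order $\ell$ at $e$.

\begin{definition}
A \emph{cut-off} is a smooth function $\chi(\mu,\lambda)$ with $|\partial_\mu^k\partial_\lambda^l\chi|\lesssim\jb{\lambda}^{-k-l}$, equal to $1$ for $|\mu|\leq c\jb{\lambda}$ with some $c>0$, and equal to $0$ for $|\mu|\geq\jb{\lambda}$. We put $a^\chi=\chi(|\nabla_x|,|\xi|)a$ and $T_a=\Op(a^\chi)$.
\end{definition}

This allows every spectral parameter $\delta\leq1$. A sequence of symbols $(\sigma_j)$ has \emph{shell order $m$} if, uniformly in $j$,
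$$
\|X_x^\alpha\Df^\beta\sigma_j(x,\xi)\|\lesssim2^{j(m+|\alpha|-|\beta|)}\qquad\text{for }2^{j-1}\leq\jb{\xi}\leq2^{j+1}.
$$
Shell orders add under products. A constant sequence has shell order $m$ exactly when its symbol lies in $\Sy^m_{1,1}$.

\begin{lemma}\label{Freeze}
If $a\in\cA^m_\rho$, then $a^\chi-S_ja$ has shell order $m-\rho$. Consequently, $a^\chi\in\widetilde\Sy^m_{1,1}$ if $\rho>0$, and $a^\chi\in\widetilde\Sy^{m+\varepsilon}_{1,1}$ for every $\varepsilon>0$ if $\rho=0$. For any two cut-offs, $a^\chi-a^{\chi'}\in\widetilde\Sy^{m-\rho}_{1,1}$.
\end{lemma}
\begin{proof}
Fix $\beta$. We may assume that $j$ is large. On the shell, $\Df^\beta$ then involves only frequencies $\lambda\in[2^{j-2},2^{j+2}]$. For these $\lambda$ and for $\mu\geq0$,
$$
\chi(\mu,\lambda)-\phi(2^{-j}\mu)=F_j(2^{-j}\mu,2^{-j}\lambda),
$$
where the $F_j$ are even in each variable and bounded in $C_0^\infty((\mathbb{R}\setminus0)^2)$. By Fourier inversion, $F_j(\mu,\lambda)=\int f_{j,\nu}(\mu)h(\lambda)\cos(\nu\lambda)d\nu$. Here $h$ is a fixed even cut-off, and $f_{j,\nu}=O(\jb{\nu}^{-\infty})$ in $C_0^\infty(\mathbb{R}\setminus0)$, uniformly in $j$.

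By Lemma \ref{Mult}, $f_{j,\nu}(2^{-j}|\nabla_x|)a$ has shell order $m-\rho$, with constants decaying rapidly in $\nu$. The factor $h(2^{-j}|\xi|)\cos(\nu2^{-j}|\xi|)$ has shell order $0$, with constants growing polynomially in $\nu$. Integrating in $\nu$ proves the first claim.

The sequence $S_ja$ has shell order $m$ if $\rho>0$, and $m+\varepsilon$ if $\rho=0$. The remaining claims follow from Theorem \ref{Spec}(1).
\end{proof}

The next lemma is the usual product estimate in Zygmund spaces; compare \cite[Section 8.6]{Hor97}.

\begin{lemma}\label{Prod}
Let $u\in\cA^m_r$ and $v\in\cA^{m'}_\rho$, where $r>0$ and $0\leq\rho\leq r$. Then $uv\in\cA^{m+m'}_\rho$, and $S_ju\cdot S_jv-S_j(uv)$ has shell order $m+m'-\rho$.
\end{lemma}
\begin{proof}
Put $u_k=\Pi_k^2u$ and $v_l=\Pi_l^2v$. By Lemma \ref{Tri}, both $\Pi_j^2(u_kv_l)$ and $S_ju_k\cdot S_jv_l-S_j(u_kv_l)$ vanish if $\max(k,l)\leq j-3$, and also if $l\geq\max(j,k)+3$. In the remaining cases, either $k\geq j-2$ and $l\leq k+4$, or $k\leq j-3$ and $|l-j|\leq2$. The sum of $2^{-kr-l\rho}$ over these pairs is $O(2^{-j\rho})$, also when $\rho=0$. This gives the bounds without derivatives. Differences are handled by the Leibniz rule. Each $x$-derivative costs $O(2^j)$, because the $x$-frequencies are $O(2^j)$.
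\end{proof}

\subsection{Composition and Adjoint}
Let $r>0$ and $N=\lfloor r\rfloor+1$. Let $q$ be any admissible tuple, that is, a tuple of smooth functions vanishing at $e$ whose differentials there have rank $n$. Let $X_q^{(\alpha)}$ be left-invariant differential operators of order at most $|\alpha|$ for which Taylor's formula holds (see \cite{RT10,Fis15}):
\begin{equation}\label{Taylor}
f(xy^{-1})=\sum_{|\alpha|\leq r}q^\alpha(y)X_q^{(\alpha)}f(x)+O\big(\|f\|_{C^N}|y|^N\big).
\end{equation}
Define
$$
a\#b=\sum_{|\alpha|\leq r}\Df_{q^\alpha}a\cdot X_q^{(\alpha)}b,\qquad a^\bullet=\sum_{|\alpha|\leq r}\Df_{q^\alpha}X_q^{(\alpha)}a^*.
$$
Note that $\cA^m_r$ is closed under $a\mapsto a^*$, since $\tau(y^{-1})$ is the transpose of $\tau(y)$. The operators $T_{a\#b}$ and $T_{a^\bullet}$ are defined term by term.

\begin{theorem}\label{Calc}
Let $r>0$ and $b\in\cA^{m'}_r$. For every cut-off $\chi$ and every admissible tuple $q$, the following hold.
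\begin{enumerate}
\item If $a\in\Sy^m_{1,1}$, then $\Op(a)T_b-\Op(a\#b^\chi)\in\Psi^{m+m'-r}_{1,1}$.
\item If $a\in\cA^m_r$, then $T_aT_b-T_{a\#b}\in\widetilde\Psi^{m+m'-r}_{1,1}$.
\item $T_b^*-T_{b^\bullet}\in\widetilde\Psi^{m'-r}_{1,1}$.
\end{enumerate}
In particular, the remainders in \textup{(2)} and \textup{(3)} are continuous, with these orders, on the whole Sobolev and Besov scales.
\end{theorem}
\begin{proof}
Every operator occurring in (2) and (3) has an adjoint that preserves $C^\infty(\G)$. By Corollary \ref{Alg}, it suffices to prove all three statements with $\Psi$ in place of $\widetilde\Psi$.

We first make two reductions. Replace each $q^\alpha$ by its Taylor polynomial $p_\alpha\in\cP_{2N}$ at $e$. This preserves \eqref{Taylor}. The error $\Df_{q^\alpha-p_\alpha}$ lowers orders by $2N+1$, so it contributes only to the remainders. Now $\Df_{p_\alpha}$ is a linear combination of the $\Df^\beta$ with $|\alpha|\leq|\beta|\leq2N$.

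Next, by Lemma \ref{Freeze} and Corollary \ref{Alg}, we may take the cut-off applied to $b$ to be $\sum_j\phi(2^{5-j}\mu)\vartheta_j(\lambda)^2$. Then
$$
T_b=\sum_jB_j,\qquad B_j=\Op(b_j),\qquad b_j=(S_{j-5}b)\,\vartheta_j(|\xi|)^2.
$$
By Lemma \ref{Tri}, $B_j=\widetilde\Pi_jB_j\widetilde\Pi_j$. Any finite number of indices $j$ contributes a smoothing operator, so we consider only large $j$.

Let $k_j$ be the right kernel of $B_j$. Since $N>r$, we have $\|\nabla_x^i\Df^\beta S_{j-5}b\|\lesssim2^{j(\max(i,N)-r)}\jb{\xi}^{m'-|\beta|}$. As in the proof of Theorem \ref{Local}, this gives
$$
|\nabla_x^ik_j(x,y')|\lesssim2^{j(m'+n+\max(i,N)-r)}(1+2^j|y'|)^{-M}.
$$
Consider the Taylor remainder
$$
\varrho_j(x,y,y')=k_j(xy^{-1},y')-\sum_{|\alpha|\leq r}p_\alpha(y)X_{q,x}^{(\alpha)}k_j(x,y').
$$
Right-invariant vector fields in $x$ commute with this expansion, and they span the tangent spaces. Hence \eqref{Taylor} yields
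\begin{equation}\label{Rem}
|\nabla_x^i\varrho_j(x,y,y')|\lesssim2^{j(m'-r+n+i)}(2^j|y|)^N(1+2^j|y'|)^{-M}.
\end{equation}

(1) Let $K_j$ be the right kernel of $\Op(a)\widetilde\Pi_j=\cO_j(2^{jm})$. The right kernel of $\Op(a)B_j$ at $(x,w)$ is
$$
\int K_j(x,y)\,k_j(xy^{-1},wy^{-1})\,dy.
$$
Insert the Taylor expansion of $k_j$. By \eqref{Blocks}, the symbol of $\Op(a)\widetilde\Pi_j$ and the symbol $a$ have the same differences $\Df_{p_\alpha}$ on the support of $\vartheta_j$. The polynomial part therefore has symbol $a\#b_j$.

The remainder $R_j=\Op(a)B_j-\Op(a\#b_j)$ has right kernel $\int K_j(x,y)\varrho_j(x,y,wy^{-1})dy$, and $R_j=R_j\widetilde\Pi_j$. By \eqref{Rem} and (K4), $R_j=\cO_j(2^{j(m+m'-r)})$. By (K3), the sequence $(R_j)$ is cancellative. Theorem \ref{Local} gives (1).

(2) Return to a general cut-off, and apply (1) to $a^\chi$. It remains to compare $a^\chi\#b^\chi$ with $(a\#b)^\chi$. Put $u=\Df_{p_\alpha}a\in\cA^{m-|\alpha|}_r$ and $v=X_q^{(\alpha)}b\in\cA^{m'}_{r-|\alpha|}$. The operator $S_j$ commutes with $\Df_{p_\alpha}$ and $X_q^{(\alpha)}$. Modulo shell order $m+m'-r$, Lemmas \ref{Freeze} and \ref{Prod} give
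$$
\Df_{p_\alpha}a^\chi\cdot X_q^{(\alpha)}b^\chi\equiv S_ju\cdot S_jv\equiv S_j(uv)\equiv(uv)^\chi.
$$
The two ends do not depend on $j$, so their difference lies in $\Sy^{m+m'-r}_{1,1}$.

(3) The right kernel of $B_j^*$ is $\overline{k_j(xy^{-1},y^{-1})}$, while $\overline{k_j(x,y^{-1})}$ is the right kernel of $\Op(b_j^*)$. Apply the Taylor expansion to $\overline{k_j}$ with $y'=y^{-1}$. The right kernel of $R_j=B_j^*-\Op(b_j^\bullet)$ then obeys \eqref{Rem} with $y'=y^{-1}$. Again $R_j=R_j\widetilde\Pi_j$, so $T_b^*-\Op((b^\chi)^\bullet)\in\Psi^{m'-r}_{1,1}$ as in (1). Finally, $(b^\chi)^*=(b^*)^\chi$. Modulo shell order $m'-r$, two applications of Lemma \ref{Freeze} give
$$
\Df_{p_\alpha}X_q^{(\alpha)}(b^*)^\chi\equiv S_j\Df_{p_\alpha}X_q^{(\alpha)}b^*\equiv\big(\Df_{p_\alpha}X_q^{(\alpha)}b^*\big)^\chi.
$$
Summing over $\alpha$ completes the proof.
\end{proof}

\end{document}
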